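\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Exact far-infrared response and edge-mode widths of an antidot at zero magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We have determined the complete multipole strength function of a circular antidot at zero magnetic field, treating the electron gas as a classical fluid with unscreened Coulomb interaction. No edge mode is bound. The response is given exactly by a one-dimensional Fredholm equation, which yields the $m_{-1}$ sum rule, a closed dipole line shape with an error bound, and a recurrence that generates all multipoles from the dipole. For large multipolarity we derive the frequency, width and strength of the edge resonance. The magnetic field at which each mode becomes bound is also found exactly.
\end{abstract}

\maketitle

Far-infrared spectroscopy of antidots in a two-dimensional electron gas reveals collective modes that circulate around the holes \cite{exp}. They have been described by hydrodynamic and electrodynamic models \cite{hyd,mv95} and by density functional theory \cite{em98,em00}. At zero magnetic field, Emperador {\it et al.} \cite{em98} obtained the $m_1$ and $m_3$ sum rules of the operator $Q_L=r^{-L}e^{iL\theta}$, $L\geq1$. Assuming that one state exhausts the strength, they took $E_3=(m_3/m_1)^{1/2}$ as the mode energy. For a radius $R$, a surface density $n_s$ and an edge of width $a$, their analytical result is, in effective atomic units,
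\begin{equation}
E_3^2=\pi n_s\frac{L(L+1)}{R^2}+4n_s\frac LR\left[\frac12\ln\frac{\gamma R}{a}+1-\sum_{m=1}^L\frac1{2m-1}\right],
\label{old}
\end{equation}
where $\gamma$ depends on the density profile. This diverges for a sharp edge, whereas the plasmon of a sharp straight edge, found exactly by Volkov and Mikhailov \cite{vm}, has a finite frequency. Nor does it describe damping, although Mikhailov and Volkov \cite{mv95} have shown that above the cyclotron frequency the antidot mode decays by emitting bulk plasmons. To our knowledge, no exact counterpart of the straight-edge solution has been given for an antidot.

We present such a solution here. It replaces the two sum rules by the whole strength function, Eq.~(\ref{main}). From it follow the dipole line, Eqs.~(\ref{dip}) and (\ref{diperr}), and the frequency and width of the high multipoles, Eqs.~(\ref{freq}) and (\ref{width}). We work throughout in the Coulomb-dominated limit. Exchange, correlation and the kinetic term of Eq.~(\ref{old}), which is of relative order $L/R$ in these units, are left out.

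We model the electrons as a classical fluid of density $n_s$ filling the region $r>R$. From now on lengths are measured in units of $R$, and
\[
z=\omega^2/\omega_R^2,\qquad \omega_R^2=2\pi n_s/R,\qquad D=(-\nabla^2)^{1/2},
\]
where the Laplacian acts in the whole plane. A displacement field $\xi$, extended by zero into the hole, produces the charge $\sigma=-\nabla\cdot\xi$ and the potential $\phi=D^{-1}\sigma$. In an external potential $Q$ the equation of motion is $z\xi=\nabla(\phi+Q)$. The free oscillations are thus governed by the self-adjoint operator ${\cal H}$, acting on square integrable displacements, whose quadratic form is $(\sigma,D^{-1}\sigma)$. The response to $Q_L$ is
\begin{equation}
G_L(z)=\frac{(\nabla Q_L,({\cal H}-z)^{-1}\nabla Q_L)}{\|\nabla Q_L\|^2}=\int_0^\infty\frac{d\mu_L(z')}{z'-z}.
\end{equation}
Here $d\mu_L$ is the fraction of $m_1$ contained in $dz$, so that $\int z^jd\mu_L=m_{2j+1}/(m_1\omega_R^{2j})$. We drop the angular factor $2\pi$ from scalar products, which makes $\|\nabla Q_L\|^2=L$. The usual Sobolev spaces are denoted by $H^s$.

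We first show that {\it there is no bound mode with $z>0$}. This holds for any finite set of bounded holes with smooth boundaries, provided the fluid is connected. The charge of such a mode belongs to $H^{-1/2}$, vanishes in the holes, and satisfies $(D-z)\sigma=0$ in the fluid. In the spirit of John's uniqueness proof for water waves \cite{john}, set $w=(D+z)^{-1}\sigma\in H^{1/2}$. Then
\[
(-\nabla^2-z^2)w=(D-z)\sigma=0\quad\text{in the fluid}.
\]
A square integrable solution of the Helmholtz equation in a connected exterior domain vanishes \cite{rellich}, so $w$ is supported in the closed holes. It is therefore a limit in $H^{1/2}$ of smooth functions supported in the open holes \cite{mclean}. This gives $0=(w,\sigma)=(w,(D+z)w)$. Hence $\sigma=0$, and $\xi=0$ by the equation of motion.

To obtain the response of the circular antidot, put $\nu=L-1$ and $\ell=L-1/2$. Displacements orthogonal to gradients carry no charge and decouple, so we may take $\xi=\nabla[\psi(r)e^{iL\theta}]$. To this field we associate the function $u(r)e^{i\nu\theta}$, with
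\begin{equation}
u=\psi'+L\psi/r\quad(r>1),\qquad u=L\psi(1)\,r^\nu\quad(r<1).
\end{equation}
Since $\psi=r^{-L}[\psi(1)+\int_1^r t^Lu\,dt]$, Hardy's inequality shows that every square integrable $u$ proportional to $r^\nu$ in the hole arises in this way. Applying $\partial_r-\nu/r$ to $u$ gives the radial part of $\nabla\cdot\xi$ in the fluid and zero in the hole. The jump of $u$ is $\psi'(1)$, which accounts for the line charge on the edge. Therefore $\sigma=-(\partial_x+i\partial_y)(ue^{i\nu\theta})$. Moreover, an integration by parts gives $\|\xi\|^2=\int_1^\infty|u|^2r\,dr+L|\psi(1)|^2$. It follows that
\begin{equation}
(\sigma,D^{-1}\sigma)=(u,Du),\qquad \|\xi\|^2=(u,u)+(u,u)_{\rm in},
\label{map}
\end{equation}
where ``in'' restricts the integral to the hole. The field $\nabla Q_L$ corresponds to $u=Lr^\nu$ in the hole and $u=0$ outside. The equation $({\cal H}-z)w=\nabla Q_L/\sqrt L$ now reads
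\begin{equation}
(v,(D-z)w)-z(v,w)_{\rm in}=2\sqrt L\,(v,r^\nu)_{\rm in}
\label{weak}
\end{equation}
for every $v\in H^{1/2}$ proportional to $r^\nu$ in the hole. Its solution equals $\sqrt L\,G_Lr^\nu$ there.

We solve Eq.~(\ref{weak}) with the Abel transform used in the electrostatics of a disk \cite{copson}. Let $s_\nu(x)=\sqrt x\,J_{\nu-1/2}(x)$. The map $h\mapsto\hat h(k)=\int_0^\infty h(t)s_\nu(kt)\,dt$ is unitary and is its own inverse. For $v\in H^{1/2}$ with Hankel transform $\tilde v(k)=\int vJ_\nu(kr)\,r\,dr$, define $y_v$ by $\hat y_v=k\tilde v$. Sonine's first finite integral \cite{as} gives
\[
\int_0^t t'^\nu y_v(t')\,dt'=\sqrt{\frac2\pi}\int_0^t\frac{r^{\nu+1}v(r)}{\sqrt{t^2-r^2}}\,dr .
\]
Hence $v$ and $y_v$ determine each other on $(0,1)$. In particular, $v=r^\nu$ in the hole if and only if $y_v=(\Lambda_L/L)^{1/2}f$ on $(0,1)$, where
\begin{equation}
f(t)=\sqrt{2\ell}\;t^\nu,\qquad \Lambda_L=\frac{\Gamma(L)\,\Gamma(L+1)}{\Gamma(L-\frac12)\,\Gamma(L+\frac12)} .
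\end{equation}
Let $h$, supported in $(0,1)$, solve
\begin{equation}
h(t)+\int_0^1K_\nu(t,t')h(t')\,dt'=f(t),\qquad
K_\nu(t,t')=\int_0^\infty\frac{z}{k-z}\,s_\nu(kt)s_\nu(kt')\,dk ,
\label{fred}
\end{equation}
for $0<t<1$. For $z\notin[0,\infty)$ there is exactly one solution. Indeed, $K_\nu$ is Hilbert-Schmidt on $(0,1)$ because $s_\nu$ is bounded, and $(h,(1+K_\nu)h)=\int k|\hat h|^2dk/(k-z)$ cannot vanish for $h\neq0$.

Now define $u$ by $\tilde u=\hat h/(k-z)$. Then $u\in H^{1/2}$ and $y_u=(1+K_\nu)h$, so $u=(L/\Lambda_L)^{1/2}r^\nu$ in the hole. Furthermore, $(v,(D-z)u)=\int_0^1y_v^*h\,dt$ for every $v\in H^{1/2}$. Substituting $w=\Lambda_L^{1/2}G_Lu$ into Eq.~(\ref{weak}), one finds that it is satisfied precisely when
\begin{equation}
G_L(z)=\frac1{\Lambda_LT_L(z)-z/2},\qquad T_L(z)=\int_0^1f(t)h(t)\,dt .
\label{main}
\end{equation}
This is the exact response for every multipolarity.

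Real frequencies are reached from ${\rm Im}\,z>0$ by passing the path in Eq.~(\ref{fred}) below the pole. The kernel remains compact and analytic in $z$. For $z>0$, the imaginary part of $(h,(1+K_\nu)h)$ gives
\begin{equation}
{\rm Im}\,T_L=-\pi z\,|\hat h(z)|^2 ,
\label{opt}
\end{equation}
and it gives $\hat h(z)=0$ for a solution of the homogeneous equation. Suppose that $\hat h(z)=0$ in either case. Then $u$ still lies in $H^{1/2}$, is proportional to $r^\nu$ in the hole, and satisfies $(D-z)u=0$ outside. The argument that excluded bound modes applies to $(\partial_x+i\partial_y)(ue^{i\nu\theta})$, which must vanish. So $ue^{i\nu\theta}$ is entire and square integrable, and $h=0$. Consequently Eq.~(\ref{fred}) is uniquely solvable for $z>0$ as well, with ${\rm Im}\,T_L<0$. {\it The strength has an analytic, strictly positive density $d\mu_L/dz={\rm Im}\,G_L/\pi$ at every positive frequency.}

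As $z\to0^-$ the norm of $K_\nu$ tends to zero and $T_L\to1$. Equation (\ref{main}) then gives the inverse energy-weighted sum rule in closed form:
\begin{equation}
E_1^2\equiv\frac{m_1}{m_{-1}}=\Lambda_L\,\frac{2\pi n_s}{R}.
\label{e1}
\end{equation}
For the dipole, $E_1^2=4n_s/R$. By contrast, $m_3$ is infinite, because the function $u$ representing $\nabla Q_L$ has a jump and does not belong to $H^{1/2}$. This divergence is the logarithm of Eq.~(\ref{old}).

The logarithm does not reflect a displacement of the strength. To see this, give the fluid a diffuse profile $n_s\rho_a(r)$, so that $\sigma=-\nabla\cdot(\rho_a\xi)$ and $\|\xi\|^2=\int\rho_a|\xi|^2$. Assume that the $\rho_a$ are uniformly bounded and vanish in a fixed disk around the origin. Assume also that, as $a\to0$, they tend to the unit step uniformly outside every neighborhood of $r=1$. For $p>0$,
\[
\int\rho_a|\nabla Q_L|^2\;\int\frac{p\,d\mu_L^{a}(z)}{z+p}
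=\inf_\phi\left[\int\rho_a|\nabla(Q_L+\phi)|^2+p\,(\phi,D\phi)\right],
\]
where $\phi$ is smooth and has compact support. This is the identity $p(b,(MM^*+p)^{-1}b)=\inf_y(\|b+My\|^2+p\|y\|^2)$ with $M=\nabla D^{-1/2}$. Fixing $\phi$ shows that the upper limit of the infimum is at most its sharp-edge value. For small $a$, $\rho_a$ exceeds $1-\epsilon$ times the step at $r=1+\epsilon$. Monotonicity and scaling then give the same value as a lower limit. The Stieltjes transforms converge, and therefore so do the measures. {\it The fraction of $m_1$ in any frequency window tends to that given by Eq.~(\ref{main}), whatever the shape of the edge.}

We turn to the dipole, which is the channel excited by light. Here $f=1$, $\Lambda_1=2/\pi$, and
\[
K_0(t,t')=z\,[c(z|t-t'|)+c(z(t+t'))],\qquad c(y)=g(y)/\pi+ie^{iy}.
\]
The function $g(y)=\int_0^\infty\cos(ky)\,dk/(k+1)$ is the tabulated auxiliary function of the sine and cosine integrals \cite{as}. It satisfies $|g'(y)|\leq1/y$. With $W=\pi z/(4T_1)$ and Euler's constant $\gamma_E$, we have
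\begin{equation}
\frac{d\mu_1}{dz}=\frac2{\pi z}\,{\rm Im}\frac1{1-W},\qquad
W=\frac14\left[i\pi(1-e^{2iz})-g(2z)-\ln2z-\gamma_E\right]+\delta W,
\label{dip}
\end{equation}
\begin{equation}
|\delta W|\leq\frac{z^3(1+2z)^2}{12\pi}\qquad(0<z<\pi/2).
\label{diperr}
\end{equation}

To prove this, let $P$ project on the functions of zero mean and put $q=PK_0f$. Eliminating $Ph$ from Eq.~(\ref{fred}) gives
\[
1/T_1=1+(f,K_0f)-\int_0^1q\,[P(1+K_0)P]^{-1}q\,dt .
\]
The first two terms equal $(2/\pi)\int_0^\infty\sin^2k\,dk/[k(k-z)]$ and produce the bracket in Eq.~(\ref{dip}). Next, $q'=z[c(z(1+t))-c(z(1-t))]$, so that
\[
|q'|\leq z\left[\frac1\pi\ln\frac{1+t}{1-t}+2zt\right],\qquad \|q\|\leq\frac{\|q'\|}{\pi}\leq\frac{z(1+2z)}{\pi\sqrt3},
\]
by Poincar\'e's inequality. It remains to show that the inverse has norm at most one. This follows if ${\rm Re}\,K_0\geq0$ on functions of zero mean. The part containing $g$ has the positive symbol $z/(k+z)$. The rest of ${\rm Re}\,K_0$ has the kernel $-2z\sin(zt_>)\cos(zt_<)$. On a function $w'$ with $w(0)=w(1)=0$, its quadratic form is
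\[
2z^2\|w\|^2+2z^3\!\iint w^*(t)w(t')\cos zt\,\cos zt'\,\min(\tan zt,\tan zt')\,dt\,dt' .
\]
This is nonnegative for $z<\pi/2$, since $\min(x,x')$ is a positive kernel. Equation (\ref{diperr}) follows.

At $z=1/4$, $1/2$ and $1$, the tabulated values of $g$ give $d\mu_1/dz=0.41\pm0.01$, $1.01\pm0.04$ and $0.43\pm0.12$. The dipole line is thus a broad structure, with a maximum between $\omega_R/2$ and $\omega_R$.

The higher multipoles follow from the dipole through the exact recurrence
\begin{equation}
\left(T_L+\frac{zT_L'}{2L-1}\right)\left(T_{L+1}+\frac{zT_{L+1}'}{2L+1}\right)=T_L^2 .
\label{rec}
\end{equation}
With $T_{L+1}(0)=1$, each step is a single quadrature. Relations of this Toda type are known for determinants of truncated Bessel operators \cite{toda}. We derive the form needed here directly. By analyticity it suffices to take $z<0$.

Let $h_\nu^b$ solve $(1+K_\nu)h=t^\nu$ on $(0,b)$. Put $a_\nu=h_\nu^b(b)$ and $\eta_\nu(b)=\int_0^bt^\nu h_\nu^b\,dt$. Scaling gives $\eta_\nu(b)=b^{2\ell}T_L(bz)/(2\ell)$. For $b'>b$, the symmetry of the kernel gives
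\[
\eta_\nu(b')-\eta_\nu(b)=\int_b^{b'}h_\nu^{b'}\,(t^\nu-K_\nu h_\nu^b)\,dt .
\]
Since $K_\nu$ maps $L^2$ boundedly into continuous functions, both factors tend to $a_\nu$ as $b'\to b$. This yields Krein's formula $\eta_\nu'=a_\nu^2$ \cite{krein}.

Now apply ${\cal D}=\partial_t-\nu/t$ to the equation for $h_\nu^b$. We have ${\cal D}t^\nu=0$, ${\cal D}s_\nu(kt)=-ks_{\nu+1}(kt)$ and $(\partial_t+\nu/t)s_{\nu+1}(kt)=ks_\nu(kt)$. Since $kz/(k-z)$ is bounded, ${\cal D}h_\nu^b$ is square integrable on $(0,b)$. An integration by parts gives
\[
(1+K_{\nu+1})\,{\cal D}h_\nu^b=a_\nu K_{\nu+1}(t,b).
\]
Multiply by $h_{\nu+1}^b$ and integrate. The left side becomes $\int_0^bt^{\nu+1}{\cal D}h_\nu^b\,dt=b^{\nu+1}a_\nu-2\ell\eta_\nu$, and the right side becomes $a_\nu(b^{\nu+1}-a_{\nu+1})$. Thus $a_\nu a_{\nu+1}=2\ell\eta_\nu$. Squaring this at $b=1$ and using Krein's formula gives Eq.~(\ref{rec}).

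For large $L$ the strength develops a narrow resonance. For $0<x<1$ define
\[
\kappa=\sqrt{1-x^2},\qquad Z=\frac{\pi\kappa}{\pi-\arccos x},\qquad I=\ln\frac{1+\kappa}x-\kappa,
\]
and let
\begin{equation}
A(s)=\exp\left[\frac s\pi\int_0^\infty\ln\left(1-\frac x{\sqrt{1+\tau^2}}\right)\frac{d\tau}{s^2+\tau^2}\right].
\end{equation}
Let $x_0$ be the root in $(0,1)$ of
\begin{equation}
\Phi(x)\equiv\frac2\pi\int_0^{\pi/2}\ln\left(\frac1{x\cos t}-1\right)dt=0 .
\end{equation}
This is the straight-edge condition of Ref.~\cite{vm}. The root exists and is unique, because $\Phi$ decreases from $+\infty$ to a negative value at $x=1$. A subscript $0$ will denote values at $x_0$.

{\it For large $L$, the continuation of $G_L$ through the positive axis has exactly one pole in a small fixed neighborhood of $z/L=x_0$. Its frequency $\omega_L-i\Gamma_L/2$ satisfies}
\begin{equation}
\omega_L^2=\frac{2\pi n_s}R\left[x_0\left(L-\frac1{2Z_0}\right)+O(L^{-1})\right],
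\label{freq}
\end{equation}
\begin{equation}
\frac{\Gamma_L}{\omega_L}=C\,e^{-2I_0L}\,[1+o(1)],\qquad
C=\frac{Z_0(1+\kappa_0)}{2\kappa_0x_0}\,A_0(\kappa_0)^2\,e^{-\kappa_0/Z_0},
\label{width}
\end{equation}
{\it and the fraction of $m_1$ that it carries tends to $Z_0$.} The constants are $x_0=0.8216$, $\kappa_0=0.570$, $Z_0=0.707$, $1/(2Z_0)=0.708$, $2I_0=0.155$, $A_0(\kappa_0)^2=0.331$ and $C=0.175$.

The derivation starts from a uniform bound. Put $z=\ell x$, and let $x_*$ lie on the negative axis, in the upper half plane, or in $(0,1)$. Choose $b\in(0,1)$, with $b>x_*$ in the last case. Split the $k$ integral defining $1+K_\nu$ at $k=b\ell$, and in the last case indent the path slightly below $\ell x_*$. We use Debye's formula \cite{as},
\begin{equation}
J_\mu(\mu w)=\frac{e^{-\mu I(w)}}{\sqrt{2\pi\mu\,\kappa(w)}}\,[1+O(\mu^{-1})],
\label{debye}
\end{equation}
which is uniform for $w$ near any interval $(0,b']$ with $b'<1$. It shows that $s_\nu(kt)$ is exponentially small in $\ell$ on the first part of the path, uniformly in $0<t\leq1$. Thus, for $x$ near $x_*$ and $h$ supported in $(0,1)$,
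\[
(h,(1+K_\nu)h)=\int_{b\ell}^\infty\frac{|\hat h|^2\,dk}{1-z/k}+O(e^{-c\ell})\|h\|^2,\qquad
\int_0^{b\ell}|\hat h|^2dk=O(e^{-c\ell})\|h\|^2 ,
\]
with $c>0$. The numbers $1-z/k$ in the first integral fill a segment that avoids the origin. Their reciprocals are therefore bounded and lie in a half plane at a positive distance from the origin. Hence $1+K_\nu$ and its inverse are bounded near $x_*$, uniformly for large $L$.

Next take $x<0$ and rescale unitarily to the variable $X=\ell(1-t)$. The functions $s_\nu(kt)$ diagonalize ${\cal B}=-\partial_t^2+\nu(\nu-1)/t^2$, with eigenvalue $k^2$. On smooth functions of $X$ with compact support, ${\cal B}/\ell^2$ tends to $1-\partial_X^2$. Bounded continuous functions of these operators therefore converge strongly \cite{weid}. Also $f\to\sqrt2\,e^{-X}$ in $L^2$. By the uniform bound, $h$ converges in $L^2$ to the solution $h_\infty$ of a Wiener-Hopf equation on $X>0$. Its right side is $\sqrt2\,e^{-X}$, and its symbol is
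\[
\left(1-x/\sqrt{1+\tau^2}\right)^{-1}=[A(i\tau)A(-i\tau)]^{-1}.
\]
Since $A$ and $1/A$ are bounded and analytic for ${\rm Re}\,s>0$, that solution is given by
\begin{equation}
\int_0^\infty h_\infty(X)e^{-sX}dX=\sqrt2\,\frac{A(1)A(s)}{1+s}.
\label{wh}
\end{equation}
Vitali's theorem extends the convergence, locally uniformly, to a connected domain containing all the points $x_*$ considered above. In particular,
\[
F_\ell(x)\equiv\ln T_L(\ell x)\;\longrightarrow\;F(x)=\ln A(1)^2=\frac2\pi\int_0^{\pi/2}\ln(1-x\cos t)\,dt .
\]
With $\vartheta=x\,d/dx$, direct integration gives $\vartheta F=1-2/Z$ on $(0,1)$. Also $\Phi=F-\ln(x/2)$, so $\vartheta\Phi=-2/Z$.

The curvature correction comes from the recurrence. The logarithm of Eq.~(\ref{rec}) is
\[
F_{\ell+1}(x')-F_\ell(x)+\ln\left[1+\frac{\vartheta F_\ell(x)}{2\ell}\right]+\ln\left[1+\frac{\vartheta F_{\ell+1}(x')}{2\ell+2}\right]=0,
\qquad x'=\frac{\ell x}{\ell+1}.
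\]
All derivatives of $F_\ell$ are locally bounded, by Cauchy's estimates. Writing $\Delta=F_{\ell+1}-F_\ell$ and expanding around $x$, we get
\[
\Delta-\frac{\vartheta\Delta}{2\ell}=\frac{(\vartheta F_\ell)^2+(\vartheta F_{\ell+1})^2}{8\ell^2}+O(\ell^{-3}).
\]
This gives $\Delta=O(\ell^{-1})$, and then $\Delta=O(\ell^{-2})$ on a smaller neighborhood. Summation over $\ell$ yields $F_\ell=F+O(\ell^{-1})$. Substituting back gives $\Delta=(\vartheta F)^2/(4\ell^2)+O(\ell^{-3})$, and a second summation gives
\[
F_\ell=F-\frac{(\vartheta F)^2}{4\ell}+O(\ell^{-2}).
\]
Since $\Lambda_L=\ell+1/4+O(\ell^{-1})$, the poles of Eq.~(\ref{main}) near $x_0$ are the zeros of
\begin{equation}
\Phi_\ell(x)\equiv\ln\frac{2\Lambda_LT_L}z=\Phi(x)+\frac{Z-1}{Z^2\ell}+O(\ell^{-2}).
\end{equation}
By Hurwitz's theorem there is exactly one. It lies at
\begin{equation}
x=x_0\left[1+\frac{Z_0-1}{2Z_0\ell}\right]+O(\ell^{-2}),
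\label{root}
\end{equation}
which gives Eq.~(\ref{freq}).

The same limit shows that $\ell G_L\to(e^F-x/2)^{-1}$. This function is real on $(0,1)$, and its only pole there has the principal part $Z_0/(x_0-x)$. It behaves as $-1/x$ for $x\to-\infty$, so no strength is lost in the limit. The resonance therefore carries the fraction $Z_0$. The remainder lies at $x\geq1$, in the continuum of bulk plasmons with wave number at least $L/R$. Even a very narrow edge mode misses 29\% of the $m_1$ sum rule.

To find the width, take $x$ real and near $x_0$. By Eq.~(\ref{debye}), the ratio $s_\nu(zt)/s_\nu(z)$ tends to $e^{-\kappa X}$ and is dominated by a fixed decaying exponential. The same formula gives
\[
s_\nu(z)^2=\frac{(1+\kappa)^2}{2\pi\kappa x}\,e^{-2\ell I}\,[1+o(1)].
\]
From Eq.~(\ref{wh}) we then have $\ell|\hat h(z)|^2=2s_\nu(z)^2A(1)^2A(\kappa)^2(1+\kappa)^{-2}[1+o(1)]$. Equation (\ref{opt}) becomes
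\begin{equation}
{\rm Im}\,\Phi_\ell(x)=-\frac{A(\kappa)^2}{\kappa}\,e^{-2\ell I(x)}\,[1+o(1)],
\label{imphi}
\end{equation}
uniformly near $x_0$. Let $x_r$ be the real zero of ${\rm Re}\,\Phi_\ell$, which also obeys Eq.~(\ref{root}). As $\Phi_\ell(x_r)$ is exponentially small, the pole lies at $x_r-i\,{\rm Im}\,\Phi_\ell(x_r)[1+o(1)]/\Phi'(x_0)$. Hence
\[
\Gamma_L/\omega_L=(Z_0/2)\,|{\rm Im}\,\Phi_\ell(x_r)|\,[1+o(1)].
\]
Finally, $\vartheta I=-\kappa$ gives $2\ell I(x_r)=2LI_0-I_0-\kappa_0+\kappa_0/Z_0+o(1)$. Inserting this into Eq.~(\ref{imphi}) yields Eq.~(\ref{width}).

Equations (\ref{freq}) and (\ref{width}) are asymptotic. For the lowest multipoles one should use Eqs.~(\ref{main}), (\ref{dip}) and (\ref{rec}) instead.

The zero-field solution also tells when a perpendicular magnetic field binds these modes. Measure $\omega$ and the cyclotron frequency $\omega_c>0$ in units of $\omega_R$. Let the sign of $\omega$ specify the sense of rotation, and exclude $\omega=0,\pm\omega_c$. In the fluid one still has $z\sigma=-\nabla^2\phi$, now with $z=\omega^2-\omega_c^2$. The normal current vanishes on the edge if
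\[
\omega\phi'(1)+\omega_cL\phi(1)=0 .
\]
For $z>0$ our first argument excludes bound modes. For $z<0$, Green's formula gives $\int_{r>1}|\nabla\phi|^2+|z|(\phi,D\phi)=-\phi^*(1)\phi'(1)$, so the slope $\phi'(1)$ determines the solution. A mode must then be a multiple of the zero-field potential induced by $Q_L$, which has $\phi'(1)=L$. Green's formula with $Q_L$ gives
\[
\phi'(1)+L\phi(1)=z(Q_L,\sigma)=-LzG_L .
\]
The boundary condition becomes $\omega=\omega_c(1+zG_L)$. Since $0<1+zG_L<1$ for $z<0$, any root has $0<\omega<\omega_c$. By Eq.~(\ref{main}), the condition is equivalent to
\begin{equation}
2\Lambda_L\,T_L(\omega^2-\omega_c^2)=(\omega+\omega_c)^2 .
\end{equation}
The left side decreases with $\omega$, because $1+K_\nu$ has the symbol $k/(k+|z|)$. The right side increases. At $\omega=0$ the left side is the larger, since $1+zG_L>0$. As $\omega\to\omega_c$ the two sides tend to $2\Lambda_L$ and $4\omega_c^2$. Restoring units, {\it there is exactly one bound mode of multipolarity $L$ if $\omega_c>E_1/\sqrt2$, with $E_1$ given by Eq.~(\ref{e1}), and none otherwise.} For the dipole the condition is $\omega_c^2>2n_s/R$.

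To conclude, in the Coulomb-dominated limit the strength function of an antidot can be obtained exactly, without assuming a single collective state. It remains well defined for a sharp edge, where the $E_3$ estimate diverges. At zero field the dipole excitation is broad, and the high multipoles are resonances whose relative width falls only as $e^{-0.155L}$. The solution concerns an isolated antidot in a classical fluid. Quantum corrections, and the coupling between the antidots of a short-period array \cite{mv95}, are not included and would be needed for a quantitative comparison with the measurements of Ref.~\cite{exp}.

\begin{thebibliography}{99}
\bibitem{exp} K. Kern {\it et al.}, Phys. Rev. Lett. {\bf 66}, 1618 (1991); Y. Zhao {\it et al.}, Appl. Phys. Lett. {\bf 60}, 1510 (1992).
\bibitem{hyd} G. Y. Wu and Y. Zhao, Phys. Rev. Lett. {\bf 71}, 2114 (1993); V. Fessatidis, H. L. Cui, and O. K\"uhn, Phys. Rev. B {\bf 47}, 6598 (1993).
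\bibitem{mv95} S. A. Mikhailov and V. A. Volkov, Phys. Rev. B {\bf 52}, 17260 (1995).
\bibitem{em98} A. Emperador, M. Pi, M. Barranco, E. Lipparini, and Ll. Serra, Phys. Rev. B {\bf 58}, 6732 (1998).
\bibitem{em00} A. Emperador, M. Pi, M. Barranco, E. Lipparini, and Ll. Serra, arXiv:cond-mat/0001383.
\bibitem{vm} V. A. Volkov and S. A. Mikhailov, JETP Lett. {\bf 42}, 556 (1985); Sov. Phys. JETP {\bf 67}, 1639 (1988).
\bibitem{john} F. John, Commun. Pure Appl. Math. {\bf 3}, 45 (1950).
\bibitem{rellich} F. Rellich, Jahresber. Dtsch. Math.-Ver. {\bf 53}, 57 (1943).
\bibitem{mclean} W. McLean, {\it Strongly Elliptic Systems and Boundary Integral Equations} (Cambridge University Press, Cambridge, 2000), Theorem 3.29.
\bibitem{copson} E. T. Copson, Proc. Edinburgh Math. Soc. {\bf 8}, 14 (1947); I. N. Sneddon, {\it Mixed Boundary Value Problems in Potential Theory} (North-Holland, Amsterdam, 1966).
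\bibitem{as} M. Abramowitz and I. A. Stegun, {\it Handbook of Mathematical Functions} (Dover, New York, 1970), Chaps. 5, 9 and 11; F. W. J. Olver, {\it Asymptotics and Special Functions} (Academic, New York, 1974), Chap. 10.
\bibitem{toda} A. V. Belitsky and G. P. Korchemsky, J. High Energy Phys. 04 (2021) 257; see also Z. Bajnok, B. Boldis, and G. P. Korchemsky, arXiv:2409.17227.
\bibitem{krein} I. C. Gohberg and M. G. Krein, {\it Theory and Applications of Volterra Operators in Hilbert Space} (American Mathematical Society, Providence, 1970), Chap. IV.
\bibitem{weid} J. Weidmann, {\it Linear Operators in Hilbert Spaces} (Springer, New York, 1980), Sec. 9.3.
\end{thebibliography}
\end{document}
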